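\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Counting Scales in Multi-Parameter Exponential Sums]
{Counting Scales in Multi-Parameter Exponential Sums with Product Hilbert Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Song determined the finite sets $\Lambda\subset\Z_+^k$ for which
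\[
\sum_{1\le|t_1|\le N_1,\dots,1\le|t_k|\le N_k}\frac{e^{2\pi iP(t)}}{t_1\cdots t_k},
\qquad P(t)=\sum_{\m\in\Lambda}\xi_\m t^\m,
\]
is bounded independently of the real coefficients $\xi_\m$ and of $N_1,\dots,N_k$.
We give a short proof of their theorem, using only Weyl's inequality on a box,
summation by parts and Cramer's rule. The proof shows that, under their parity
condition, at most $O(\log^k(1/\delta))$ dyadic boxes contribute $\delta$ or more to
the sum. This bound also shortens the proof of their $\ell^p$ estimate for the
discrete multiple Hilbert transform.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The sums $\sum_{1\le|t|\le N}e^{2\pi i\xi t}/t$ are bounded uniformly in $N$ and $\xi$,
although $\sum 1/|t|$ diverges. Arkhipov and Oskolkov \cite{AO} showed that this
remains true when $\xi t$ is replaced by any real polynomial, with a bound depending
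only on the degree.

To pose the question in $k$ variables, write $e(x)=e^{2\pi ix}$ and
$\Z_+=\{0,1,2,\dots\}$. For a finite set $\Lambda\subset\Z_+^k$, a vector
$\xi=(\xi_\m)\in\R^\Lambda$ and $\vec N\in\N^k$, put
\begin{equation}\label{defH}
H^\Lambda_{\vec N}(\xi):=\sum_{t\in R(\vec N)}
\frac{e\big(\sum_{\m\in\Lambda}\xi_\m t^\m\big)}{t_1\cdots t_k},
\end{equation}
where $t^\m=t_1^{m_1}\cdots t_k^{m_k}$ and
$R(\vec N):=\{t\in\Z^k:1\le|t_\nu|\le N_\nu\text{ for all }\nu\}$.
Garaev \cite{G} showed that uniform boundedness already fails for
$\Lambda=\{(1,1)\}$. Kim and Song \cite{KS} recently found exactly when it holds,
by developing a higher-dimensional multi-parameter circle method. The purpose of this
paper is to replace that method by a counting argument.

\subsection{Evenness Conditions}
The answer depends only on the parities of the exponents. We use the terminology of
\cite{KS}.

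\begin{definition}
A finite set $\Omega\subset\Z_+^k$ is \emph{odd} if
$\sum_{\m\in\Omega}\m\equiv(1,\dots,1)\pmod 2$.
\end{definition}

The relevant condition on $\Lambda$ is
\begin{equation}\label{parity}
\text{no $\m\in\Lambda$ has two or more odd components.}
\end{equation}
It also appears in the continuous theory of multiple Hilbert transforms; see
Ricci and Stein \cite{RS} and Kim \cite{K}.

\subsection{Statement of Main Theorems}
The two main theorems are due to Kim and Song. We prove both in full.

\begin{main}\label{mt1}
Let $\Lambda\subset\Z_+^k$ be finite.
\begin{itemize}
\item[(i)] If no subset of $\Lambda$ is odd, then $H^\Lambda_{\vec N}(\xi)=0$ for all
$\vec N$ and $\xi$.
\item[(ii)] If some subset of $\Lambda$ is odd, then
$\sup_{\vec N,\xi}|H^\Lambda_{\vec N}(\xi)|<\infty$ if and only if \eqref{parity} holds.
\end{itemize}
\end{main}

\begin{proof}[Proof of (i)]
Expanding the exponential gives
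$e(\sum_\m\xi_\m t^\m)=\sum_{\Omega\subset\Lambda}E_\Omega(\xi,t)$, where
\[
E_\Omega(\xi,t):=\prod_{\m\in\Omega}i\sin(2\pi\xi_\m t^\m)
\prod_{\m\in\Lambda\setminus\Omega}\cos(2\pi\xi_\m t^\m).
\]
The function $E_\Omega(\xi,t)/(t_1\cdots t_k)$ is even in $t_\nu$ if
$\sum_{\m\in\Omega}m_\nu$ is odd, and is odd in $t_\nu$ otherwise. Hence
\begin{equation}\label{expand}
H^\Lambda_{\vec N}(\xi)=2^k\sum_{\Omega\subset\Lambda\text{ odd}}\
\sum_{1\le t_1\le N_1,\dots,1\le t_k\le N_k}\frac{E_\Omega(\xi,t)}{t_1\cdots t_k},
\end{equation}
and (i) follows.
\end{proof}

Let $\gamma(t):=(t^\m)_{\m\in\Lambda}$. The sum \eqref{defH} is the Fourier multiplier of
\[
\mathbf H^\Lambda_{\vec N}f(x):=\sum_{t\in R(\vec N)}
\frac{f(x-\gamma(t))}{t_1\cdots t_k},\qquad x\in\Z^\Lambda .
\]
For finitely supported $f$, the limit $\mathbf H^\Lambda f(x)$ of these sums exists as
$\min_\nu N_\nu\to\infty$. Indeed, if every variable occurs in $\gamma$, only finitely
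many $t$ contribute, and otherwise the sums vanish.

\begin{main}\label{mt2}
Let $\Lambda\subset\Z_+^k$ be finite. If no subset of $\Lambda$ is odd, then
$\mathbf H^\Lambda=0$. If \eqref{parity} holds and $1<p<\infty$, then the operators
$\mathbf H^\Lambda_{\vec N}$ and $\mathbf H^\Lambda$ have norm at most $C_{\Lambda,p}$
on $\ell^p(\Z^\Lambda)$.
\end{main}

We deduce the upper bounds from a stronger estimate. For $j\in\Z_+^k$, let $H_j(\xi)$
be the part of the sum \eqref{defH} in which $2^{j_\nu}\le|t_\nu|<2^{j_\nu+1}$ for every
$\nu$. The dependence on $\Lambda$ and $\vec N$ is suppressed.

\begin{theorem}\label{count}
Assume \eqref{parity}. For all $\vec N$, $\xi$ and $0<\delta\le1/2$,
\begin{equation}\label{level}
\#\{j\in\Z_+^k:|H_j(\xi)|\ge\delta\}\le C_\Lambda\log^k(1/\delta).
\end{equation}
Consequently, for every $\epsilon>0$,
\begin{equation}\label{eps}
\sum_{j\in\Z_+^k}|H_j(\xi)|^\epsilon\le C_{\Lambda,\epsilon}.
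\end{equation}
\end{theorem}

The case $\epsilon=1$ of \eqref{eps} is the sufficiency part of Main Theorem~\ref{mt1}.

\subsection{Earlier Work}
Weyl sums over boxes with unequal sides were studied systematically by Arkhipov,
Chubarikov and Karatsuba \cite{ACK}. Multi-parameter circle methods were developed by
Bourgain, Mirek, Stein and Wright \cite{BMSW} for ergodic averages, and by Kim and Song
\cite{KS0} for discrete double Hilbert transforms. The principle of \emph{major-arc
rigidity}, which allows several frequencies to be treated at once, appears in \cite{KS}
and in the work of Hejna-{\L}y\.zwa, Kim, Langowski, Mirek, Song and Wright
\cite{HKLMSW} on Radon averages.

The closest work to ours is \cite{KS}. From it we take the idea of freezing the short
variables and applying integer linear algebra to the resulting coefficients, which is
done there by inverting Vandermonde matrices. Our Lemma~\ref{forms}, a routine use of
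Cramer's rule, takes the place of that step. What is new is that this lemma bounds the
level sets \eqref{level} directly. As a result, the proof of Main Theorem~\ref{mt1}
needs no decomposition into layered arcs, no Gauss sums, no sublevel set or oscillatory
integral estimates, and no induction on $k$. Its only quoted ingredient is Weyl's
inequality (Lemma~\ref{weyl}), a form of which is also an input to \cite{KS}.

For necessity we follow \cite{KS} in passing to a minimal odd set and giving rational
values to all its frequencies but one. We then average over the last frequency, which
makes all terms nonnegative and removes the need for Poisson summation. For
Main Theorem~\ref{mt2} we keep the scheme of Ionescu and Wainger \cite{IW}, combined with
induction on $k$ as in \cite{KS}. The gain there is that, by \eqref{eps}, it suffices to
approximate one dyadic piece at a time.

\subsection{Organization}
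Section~\ref{s:idea} explains the idea, and Section~\ref{s:prelim} contains the
preliminary lemmas. Sections~\ref{s:suff} and~\ref{s:nec} prove the two directions of
Main Theorem~\ref{mt1}. Section~\ref{s:lp} proves Main Theorem~\ref{mt2}, using a known
continuous estimate whose proof is recalled in Section~\ref{s:cont}.

\section{Overview and Main Idea}\label{s:idea}

\subsection{The Difficulty with Short Sides}
Let $\|x\|$ be the distance from $x$ to $\Z$, and suppose that $|H_j(\xi)|\ge\delta$. If
all sides $2^{j_\nu}$ exceed $\delta^{-C}$, Weyl's inequality provides a small $q$ for
which all the numbers $2^{j\cdot\m}\|q\xi_\m\|$ are at most $\delta^{-C}$. Because the
kernel is odd in each variable, $k$ of these numbers are also at least $\delta^C$. This
nearly determines $j$.

When one side is shorter than $\delta^{-C}$, Weyl's inequality says nothing. Consider
the phase $\xi_1t_1+\xi_2t_1t_2^2+\xi_3t_2$, a variant of an example discussed in
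\cite{BMSW,KS}, with $t_1$ long and $t_2$ short. Freezing $t_2$ at a suitable value $s$,
we learn only that
\begin{equation}\label{model}
\delta^{C}\le2^{j_1}\|q\xi_1+qs^2\xi_2\|\le\delta^{-C}
\quad\text{for some }q,|s|\le\delta^{-C}.
\end{equation}
The number of pairs $(q,s)$ is a large power of $1/\delta$, so a union bound over them
is useless.

\subsection{The Central Idea: Few Possible Sizes}
Each distance in \eqref{model} is the absolute value of an integer combination of the
same three numbers $\xi_1,\xi_2,1$. Any four such combinations satisfy a linear relation
with integer coefficients of size $\delta^{-O(1)}$. They therefore cannot have four
widely separated nonzero sizes, since the largest term in the relation could not cancel.
So all pairs $(q,s)$ together allow only $O(\log(1/\delta))$ values of $j_1$. The same
argument works for any number of short variables at once.

\section{Preliminaries}\label{s:prelim}

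\noindent\textbf{Notation.}
Let $D=|\Lambda|$, which we may assume positive, and let $d\ge1$ be an upper bound for
$|\m|=m_1+\dots+m_k$ on $\Lambda$. We write $[n]=\{1,\dots,n\}$,
$|j|=j_1+\dots+j_k$, and $\mathbf e_1,\dots,\mathbf e_k$ for the standard basis.
Implicit constants may depend on $k$ and $d$, but never on $\vec N$, $\xi$, $j$ or
$\delta$. Since $\delta\le1/2$, a constant factor can always be absorbed into a power
of $1/\delta$.

\medskip
\noindent\textbf{Basic Reduction.}
Fix $\vec N$. For $j\in\Z_+^k$ let
$I_\nu:=\{t\in\Z:2^{j_\nu}\le t<2^{j_\nu+1},\ t\le N_\nu\}$. Then
\[
H^\Lambda_{\vec N}(\xi)=\sum_jH_j(\xi),\qquad
H_j(\xi)=\sum_{|t_1|\in I_1,\dots,|t_k|\in I_k}\frac{e(\xi\cdot\gamma(t))}{t_1\cdots t_k}.
\]
Since $\sum_{|t|\in I_\nu}1/|t|\le2$, we have $|H_j(\xi)|\le2^k$.

\subsection{Multi-Parameter Weyl Sums}
We quote Weyl's inequality from Tao and Ziegler
\cite[Lemma 2.1 of the arXiv version]{TZ}; see also \cite{ACK} and
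\cite[Theorem 8.6, as corrected in the erratum]{GT}.

\begin{lemma}[Weyl's Inequality]\label{weyl}
There is $C_0=C_0(k,d)$ with the following property. Let $0<\delta\le1/2$, let
$X_1,\dots,X_k\ge\delta^{-C_0}$ be integers, and suppose that
\[
\Big|\sum_{t\in[X_1]\times\dots\times[X_k]}e(\xi\cdot\gamma(t))\Big|
\ge\delta X_1\cdots X_k.
\]
Then there is an integer $1\le q\le\delta^{-C_0}$ such that
$X^\m\|q\xi_\m\|\le\delta^{-C_0}$ for all $\m\in\Lambda\setminus\{\mathbf0\}$.
\end{lemma}

\begin{lemma}[Dyadic Form]\label{dyadic}
There is an integer $C_1=C_1(k,d)\ge1$ with the following property. Let
$0<\delta\le1/2$. If $|H_j(\xi)|\ge\delta$ and $2^{j_\nu}\ge\delta^{-C_1}$ for all $\nu$,
then there is an integer $1\le q\le\delta^{-C_1}$ such that
$2^{j\cdot\m}\|q\xi_\m\|\le\delta^{-C_1}$ for all $\m\in\Lambda\setminus\{\mathbf0\}$.
\end{lemma}

\begin{proof}
Some orthant contributes at least $2^{-k}\delta$ in modulus to $H_j(\xi)$. Reflecting a
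variable only changes the signs of some $\xi_\m$, so we may assume that it is the
positive orthant. The weight $\mathbf 1_{I_\nu}(t)/t$ has total variation at most
$2^{1-j_\nu}$. Summation by parts in each variable gives integers $X_\nu<2^{j_\nu+1}$ with
\[
\Big|\sum_{t\in[X_1]\times\dots\times[X_k]}e(\xi\cdot\gamma(t))\Big|
\ge4^{-k}\delta\,2^{|j|}\ge8^{-k}\delta X_1\cdots X_k .
\]
The first inequality forces $X_\nu\ge8^{-k}\delta\,2^{j_\nu}$. Now apply
Lemma~\ref{weyl} with $8^{-k}\delta$ in place of $\delta$.
\end{proof}

\subsection{Sizes of Integer Linear Forms}
For $\xi\in\R^D$ and $Q\ge2$, define
\[
\mathcal S(\xi,Q):=\big\{n\in\Z:\ Q^{-1}\le2^n\|u\cdot\xi\|\le Q
\text{ for some $u\in\Z^D$ with }|u|_\infty\le Q\big\}.
\]

\begin{lemma}\label{forms}
We have $\#\mathcal S(\xi,Q)\lesssim_D\log Q$, uniformly in $\xi$.
\end{lemma}

\begin{proof}
We may assume that $\xi\in[0,1)^D$. Take any $n_1<\dots<n_{D+2}$ in $\mathcal S(\xi,Q)$.
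For each $r$ there is $v_r\in\Z^{D+1}$ with $|v_r|_\infty\le DQ$ such that
$\theta_r:=v_r\cdot(\xi,1)$ satisfies
\[
Q^{-1}2^{-n_r}\le|\theta_r|\le Q\,2^{-n_r}.
\]
The $D+2$ vectors $v_r$ are linearly dependent. By Cramer's rule,
$\sum_rc_rv_r=0$ for some integers $c_r$, not all zero, with
$|c_r|\le(D+1)!\,(DQ)^{D+1}$. Thus $\sum_rc_r\theta_r=0$. Let $r$ be the first index with
$c_r\ne0$. Since $\theta_r\ne0$, we have $r\le D+1$, and
\[
Q^{-1}2^{-n_r}\le|c_r\theta_r|\le\sum_{r'>r}|c_{r'}\theta_{r'}|
\le Q^{O_D(1)}2^{-n_{r+1}}.
\]
Hence, among any $D+2$ elements of $\mathcal S(\xi,Q)$, two lie within $O_D(\log Q)$ of
each other. It follows that $\mathcal S(\xi,Q)$ is covered by $D+1$ intervals of length
$O_D(\log Q)$.
\end{proof}

\section{Sufficiency Proof}\label{s:suff}

\subsection{Boxes with Long Sides}
The oddness of the kernel adds a lower bound to the conclusion of Lemma~\ref{dyadic}.

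\begin{lemma}\label{two}
There is $C_2=C_2(k,d)\ge1$ with the following property. Let $0<\delta\le1/2$, and
suppose that $|H_j(\xi)|\ge\delta$ and $2^{j_\nu}\ge\delta^{-C_2}$ for all $\nu$. Then
there is an integer $1\le q\le\delta^{-C_2}$ such that, for each $\nu\in[k]$, some
$\m\in\Lambda$ with $m_\nu$ odd satisfies
\[
\delta^{C_2}\le2^{j\cdot\m}\|q\xi_\m\|\le\delta^{-C_2}.
\]
\end{lemma}

\begin{proof}
Let $C_2\ge C_1$, take $q$ from Lemma~\ref{dyadic}, and put $T=\delta^{-C_1}$. Write
$\xi_\m=a_\m/q+\eta_\m$ with $a_\m\in\Z$ and $|\eta_\m|=\|q\xi_\m\|/q$. Then $q\le T$,
and $2^{j\cdot\m}|\eta_\m|\le T$ for $\m\ne\mathbf0$. Fix $\nu$ and set
\[
\beta:=\sum_{\m\in\Lambda:\ m_\nu\text{ odd}}2^{j\cdot\m}|\eta_\m|.
\]
Replace by $0$ each $\eta_\m$ with $m_\nu$ odd. This changes $H_j(\xi)$ by $O(\beta)$.
After the replacement, with the other variables fixed, the sum in $t_\nu$ has the form
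\begin{equation}\label{inner}
\sum_{t\in I_\nu}\big(g(t)-g(-t)\big)\frac{e(\varphi(t))}{t}.
\end{equation}
Here $g$ comes from the terms $a_\m/q$, so it is $q$-periodic and $|g|=1$. The
polynomial $\varphi$ comes from the remaining $\eta_\m$, so it is even and
$|\varphi'|\lesssim T2^{-j_\nu}$ on $[2^{j_\nu},2^{j_\nu+1}]$.

The function $g(t)-g(-t)$ sums to zero over a period, so its sums over intervals are at
most $2q$ in modulus. The supremum and the variation of $e(\varphi(t))/t$ on $I_\nu$ are
$O(T2^{-j_\nu})$. By summation by parts, \eqref{inner} is $O(qT2^{-j_\nu})$. Summing over
the other variables, we obtain
\[
\delta\le|H_j(\xi)|\lesssim\beta+T^22^{-j_\nu}\le\beta+\delta^{C_2-2C_1}.
\]
If $C_2$ is large enough, this gives $\beta\gtrsim\delta$. So some $\m$ with $m_\nu$ odd
has $2^{j\cdot\m}\|q\xi_\m\|\ge2^{j\cdot\m}|\eta_\m|\gtrsim\delta$, and the lemma follows.
\end{proof}

The lemma stays true when $C_2$ is increased. We may therefore use the same $C_2$ for
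all polynomials of degree at most $d$ in at most $k$ variables.

\subsection{Arbitrary Boxes: Proof of Theorem \ref{count}}
Fix $\xi$ and $\delta$, and put
\[
L:=(2^k/\delta)^{C_2},\qquad Q:=L(2L)^d,\qquad\mathcal S:=\mathcal S(\xi,Q).
\]
By Lemma~\ref{forms}, $\#\mathcal S\lesssim\log(1/\delta)$. Note that $\mathcal S$ does
not depend on $j$.

Suppose that $|H_j(\xi)|\ge\delta$, and let $A:=\{\nu\in[k]:2^{j_\nu}\ge L\}$ be the set
of long sides. A subscript $A$ or $A^c$ denotes restriction to those coordinates. We
claim that there are $\m^\nu\in\Lambda$, for $\nu\in A$, such that
\begin{equation}\label{claim}
\m^\nu\equiv\mathbf e_\nu\pmod2\qquad\text{and}\qquad
j_A\cdot\m^\nu_A\in\mathcal S.
\end{equation}

To prove this, assume $A\neq\emptyset$ and freeze the short variables at $t_{A^c}=s$. The
phase becomes
\[
\sum_{\n}\xi_\n(s)\,t_A^{\n},\qquad
\xi_\n(s):=\sum_{\m\in\Lambda:\ \m_A=\n}s^{\m_{A^c}}\xi_\m .
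\]
The weights $\prod_{\nu\notin A}|s_\nu|^{-1}$ have sum at most $2^k$. Hence there is one
$s$, with all $|s_\nu|<2L$, for which the dyadic sum in $t_A$ has modulus at least
$2^{-k}\delta$. Apply Lemma~\ref{two} to that sum, with $2^{-k}\delta$ in place of
$\delta$. We obtain $q\le L$ and, for each $\nu\in A$, a vector $\m^\nu\in\Lambda$ whose
$\nu$-th component is odd, such that
\[
L^{-1}\le2^{j_A\cdot\n}\|q\xi_\n(s)\|\le L\qquad\text{for }\n=\m^\nu_A .
\]
Now $q\xi_\n(s)=u\cdot\xi$ for an integer vector $u$ with $|u|_\infty\le L(2L)^d=Q$.
Therefore $j_A\cdot\m^\nu_A\in\mathcal S$. By \eqref{parity}, all other components of
$\m^\nu$ are even. This proves \eqref{claim}.

The square matrix with rows $\m^\nu_A$, $\nu\in A$, is congruent to the identity modulo
$2$, so it is invertible. Thus $j$ is determined by the following data:
\begin{itemize}
\item the set $A$ and the vectors $\m^\nu$, for which there are $O(1)$ choices;
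\item for each $\nu\notin A$, the integer $j_\nu\in[0,\log_2L)$;
\item for each $\nu\in A$, the integer $j_A\cdot\m_A^\nu\in\mathcal S$.
\end{itemize}
Each of these $k$ integers has $O(\log(1/\delta))$ possible values, which proves
\eqref{level}. Since $|H_j(\xi)|\le2^k$, taking $\delta=2^{-n}$ gives
\[
\sum_j|H_j(\xi)|^\epsilon\lesssim_\epsilon\sum_{n\ge1}2^{-n\epsilon}n^k\lesssim_\epsilon1.
\]
This proves Theorem~\ref{count}, and with it the sufficiency part of
Main Theorem~\ref{mt1}. \qed

\begin{remark}
The exponent $k$ in \eqref{level} is optimal. Take
$\Lambda=\{\mathbf e_1,\dots,\mathbf e_k\}$, all coefficients equal to $2^{-n-3}$, and all
$N_\nu\ge2^{n+1}$. Since $\sin x\ge2x/\pi$ on $[0,\pi/2]$, we have
$|H_j(\xi)|\ge2^{-kn}$ for every $j\in\{0,\dots,n\}^k$.
\end{remark}

\section{Necessity Proof}\label{s:nec}

In this section $\Lambda$ has an odd subset and \eqref{parity} fails.

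\begin{lemma}\label{minimal}
There is an odd set $\Omega\subset\Lambda$ that has no proper odd subset and contains a
vector $\m^*$ with at least two odd components.
\end{lemma}

\begin{proof}
Take an odd subset of $\Lambda$ that is minimal under inclusion. If it contains a vector
with two odd components, we are done. Otherwise it contains, for each $\nu$, a vector
$\m^\nu\equiv\mathbf e_\nu\pmod2$. Choose $\m^*\in\Lambda$ with at least two odd
components, and let $\Omega:=\{\m^*\}\cup\{\m^\nu:m^*_\nu\text{ is even}\}$. The sets of
odd positions of the elements of $\Omega$ are nonempty and partition $[k]$. So $\Omega$
is odd and no proper subset is.
\end{proof}

Relabel the variables so that $a:=m_1^*$ and $b:=m^*_2$ are odd. The next proposition
completes the proof of Main Theorem~\ref{mt1}.

\begin{proposition}
Let $n\in\N$, $M=2^{(a+b)n+1}$ and $\vec N=(M,M,1,\dots,1)$. Then
$\sup_\xi|H^\Lambda_{\vec N}(\xi)|\gtrsim n$.
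\end{proposition}

\begin{proof}
For $u\ge0$, define $\xi=\xi(u)$ by
\[
2\pi\xi_{\m^*}=2^{-abn}u,\qquad
\xi_\m=\tfrac14\ \ (\m\in\Omega\setminus\{\m^*\}),\qquad
\xi_\m=0\ \ (\m\notin\Omega).
\]
By minimality, only the set $\Omega$ contributes to \eqref{expand}. The function
$\chi(x)=\sin(\pi x/2)$ is the nonprincipal character modulo $4$, so it is completely
multiplicative on $\Z$. Hence
\[
H^\Lambda_{\vec N}(\xi(u))=2^ki^{|\Omega|}\sum_{x,y\in[M]}
\frac{\chi(x^{a'}y^{b'})}{xy}\sin(uz),\qquad z:=2^{-abn}x^ay^b,
\]
where $a'$ and $b'$ are the first two components of
$\sum_{\m\in\Omega\setminus\{\m^*\}}\m$. Both are even, because $\Omega$ is odd. Thus
$\chi(x^{a'}y^{b'})$ is always nonnegative, and it equals $1$ when $x$ and $y$ are odd.

Average in $u$ against the probability measure $e^{-u}du$ on $[0,\infty)$. Since
$\int_0^\infty e^{-u}\sin(uz)\,du=z/(1+z^2)>0$, we get
\[
\sup_\xi|H^\Lambda_{\vec N}(\xi)|\ge
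\sum_{\substack{x,y\in[M]\\x,y\text{ odd}}}\frac1{xy}\cdot\frac z{1+z^2}.
\]
For $0\le r\le n$, consider the boxes
\[
2^{br}\le x<2^{br+1},\qquad2^{a(n-r)}\le y<2^{a(n-r)+1}.
\]
They are disjoint and lie in $[1,M]^2$. On each of them $1\le z\le2^{a+b}$, and the sum
of $1/(xy)$ over odd $x,y$ is at least $1/16$. So each of the $n+1$ boxes contributes
$\gtrsim1$.
\end{proof}

\begin{remark}
The criterion is also stated in \cite{KS} as follows: the residues modulo $2$ of every
odd subset of $\Lambda$ form the set $\{\mathbf e_1,\dots,\mathbf e_k\}$, possibly
together with $\mathbf0$. This clearly holds if there is no odd subset or if
\eqref{parity} holds. In the remaining case it fails, by Lemma~\ref{minimal}.
\end{remark}

\section{\texorpdfstring{$\ell^p$}{lp} Boundedness}\label{s:lp}

The first assertion of Main Theorem~\ref{mt2} follows from Main Theorem~\ref{mt1}(i). Now
assume \eqref{parity}, and write $\|F\|_{M_p}$ for the norm on $\ell^p(\Z^\Lambda)$ of the
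operator with periodic multiplier $F$. By Fatou's lemma, it suffices to show that
\begin{equation}\label{goal}
\sup_{\vec N}\|H^\Lambda_{\vec N}\|_{M_p}<\infty\qquad(1<p<\infty).
\end{equation}
We argue by induction on $k$. The exponent $\m=\mathbf 0$ only contributes a translation,
so in the inductive step we may assume $\mathbf0\notin\Lambda$. Implicit constants may
now depend also on the Lebesgue exponents and on the parameter $\epsilon$ below.

\subsection{Two Known Results}
Define the continuous analogue of $H_j$ by
\[
\cH_j(\eta):=\int_{\mathcal B_j}\frac{e(\eta\cdot\gamma(t))}{t_1\cdots t_k}\,dt,\qquad
\mathcal B_j:=\prod_{\nu=1}^k\big\{t_\nu:2^{j_\nu}\le|t_\nu|<\min(2^{j_\nu+1},N_\nu+1)\big\}.
\]
The following lemma belongs to the continuous theory \cite{RS,K}. We include a proof in
Section~\ref{s:cont}.

\begin{lemma}\label{cont}
The following hold uniformly in $\vec N$, $\eta\in\R^\Lambda$ and $J\subset\Z_+^k$.
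\begin{itemize}
\item[(a)] $|\cH_j(\eta)|\lesssim(1+\max_\m2^{j\cdot\m}|\eta_\m|)^{-1/d}$.
\item[(b)] $\sum_j|\cH_j(\eta)|^{1/2}\lesssim1$.
\item[(c)] $\sum_{j\in J}\cH_j$ is an $L^s(\R^\Lambda)$ multiplier of norm $O_s(1)$, for
$1<s<\infty$.
\end{itemize}
\end{lemma}

\begin{theorem}[Ionescu and Wainger \cite{IW}]\label{iw}
Let $\rho>0$ and $1<r<\infty$. For every sufficiently large integer $Q$ there is a set of
integers $Y$, with $[Q]\subset Y\subset[1,e^{Q^\rho}]$, that has the following property.
Let $\Sigma\subset\mathbb Q^D$ consist of the points whose least common denominator lies
in $Y$. Let $F$ be supported in $\{|\eta|_\infty\le\frac12e^{-Q^{2\rho}}\}$, and suppose
that $F$ is an $L^s(\R^D)$ multiplier of norm at most $A_s$ for every $1<s<\infty$. Then
\[
\Big\|\sum_{\theta\in\Sigma}F(\cdot-\theta)\Big\|_{M_r}\le C(\log Q)^{2/\rho},
\]
where $C$ depends only on $D$, $\rho$, $r$ and the numbers $A_s$.
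\end{theorem}

\subsection{Application of the Induction Hypothesis}

\begin{lemma}\label{short}
Let $1<r<\infty$ and $h\in\N$, and assume \eqref{goal} for $k-1$ variables if $k\ge2$. Then
$\big\|\sum_{j:\,\min_\nu j_\nu<h}H_j\big\|_{M_r}\lesssim h$.
\end{lemma}

\begin{proof}
The sum runs over those $t\in R(\vec N)$ for which some $|t_\nu|<2^h$. Split it according
to the first such $\nu$ and the value $t_\nu=s$. Since $\sum_{1\le|s|<2^h}1/|s|\lesssim h$,
it suffices to bound by $O(1)$ the operator given by the sum in the other variables $t'$.
For $k=1$ this operator is a translation.

For $k\ge2$, the range of $t'$ is a signed sum of at most $2^{k-1}$ sets of the form
$R(\vec N')$. Let $\m'$ be $\m$ with its $\nu$-th component deleted. The set
$\Lambda'=\{\m':\m\in\Lambda\}$ satisfies \eqref{parity}. The homomorphism
\[
\Z^{\Lambda'}\to\Z^\Lambda,\qquad y\mapsto(s^{m_\nu}y_{\m'})_{\m\in\Lambda},
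\]
is injective and sends $(t'^{\,\m'})_{\m'\in\Lambda'}$ to $\gamma(t)$. On each coset of its
image, the sum over $R(\vec N')$ acts as $\mathbf H^{\Lambda'}_{\vec N'}$. The induction
hypothesis gives the bound.
\end{proof}

\subsection{Asymptotic Approximation}

\begin{proposition}\label{split}
Let $2<r<\infty$ and $0<\epsilon<1$. For every sufficiently large integer $\lambda$ we can
write $H^\Lambda_{\vec N}=U_\lambda+V_\lambda$ with
\[
\|U_\lambda\|_{M_2}\lesssim\lambda^{-1},\qquad\|V_\lambda\|_{M_r}\lesssim\lambda^\epsilon.
\]
The threshold for $\lambda$ and the constants are independent of $\vec N$.
\end{proposition}

\begin{proof}
Put $C_3=2\max(C_1,d)$, $Q=\lambda^{C_3}$, $\rho=\epsilon/(4C_3)$ and
$h=\lceil\lambda^\epsilon\rceil$, and take $\Sigma$ from Theorem~\ref{iw}. As
$\lambda\to\infty$, the numbers $Q$ and $e^{Q^{2\rho}}=e^{\lambda^{\epsilon/2}}$, and all
denominators in $\Sigma$, are $2^{o(h)}$.

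Let $\phi(\eta)=\phi_0(2^{h/2}\eta)$, where $\phi_0$ is a fixed smooth function equal to
$1$ on $[-1,1]^D$ and supported in $[-2,2]^D$. For large $\lambda$, the functions
$\phi(\cdot-\theta)$, $\theta\in\Sigma$, have disjoint supports. With
$X=\lceil2^{h/(4d)}\rceil$, define
\[
v(\xi):=X^{-k}\sum_{t\in[X]^k}e(\xi\cdot\gamma(t)),\qquad
K_j(\xi):=v(\xi)\sum_{\theta\in\Sigma}\phi(\xi-\theta)\cH_j(\xi-\theta).
\]
Let $J=\{j:\min_\nu j_\nu\ge h\}$, and set
\[
U_\lambda:=\sum_{j\in J}(H_j-K_j),\qquad
V_\lambda:=\sum_{j\notin J}H_j+\sum_{j\in J}K_j.
\]
Since $\|v\|_{M_r}\le1$, Lemma~\ref{short} and Theorem~\ref{iw}, applied to
$F=\phi\sum_{j\in J}\cH_j$ with the help of Lemma~\ref{cont}(c), give
$\|V_\lambda\|_{M_r}\lesssim h+(\log Q)^{2/\rho}\lesssim\lambda^\epsilon$.

For $U_\lambda$ it is enough to prove the estimate
\begin{equation}\label{single}
|H_j(\xi)-K_j(\xi)|\lesssim\lambda^{-2}\qquad(j\in J).
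\end{equation}
Indeed, \eqref{single}, \eqref{eps} and Lemma~\ref{cont}(b) then give
\[
|U_\lambda(\xi)|\lesssim\lambda^{-1}\sum_{j\in J}
\big(|H_j(\xi)|^{1/2}+|K_j(\xi)|^{1/2}\big)\lesssim\lambda^{-1}.
\]

\medskip
\noindent\textbf{Case 1.} Suppose that $\max_\m2^{j\cdot\m}|\xi_\m-\theta_\m|>Q$ for every
$\theta\in\Sigma$. The set $\Sigma$ contains all points with denominator at most $Q$, and
$2^{j_\nu}\ge2^h\ge Q\ge\lambda^{2C_1}$. So Lemma~\ref{dyadic} with $\delta=\lambda^{-2}$
shows that $|H_j(\xi)|<\lambda^{-2}$. By Lemma~\ref{cont}(a),
$|K_j(\xi)|\lesssim Q^{-1/d}\le\lambda^{-2}$.

\medskip
\noindent\textbf{Case 2.} Suppose that $\xi=\theta+\eta$, where $\theta\in\Sigma$ has
denominator $q$ and $2^{j\cdot\m}|\eta_\m|\le Q$ for all $\m$. Since
$\mathbf0\notin\Lambda$, we have $|\eta|_\infty\le Q2^{-h}\le2^{-h/2}$. Hence
$K_j(\xi)=v(\xi)\cH_j(\eta)$. Let $G:=q^{-k}\sum_{t\in[q]^k}e(\theta\cdot\gamma(t))$. By
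periodicity,
\[
v(\xi)=G+O(q/X+2^{-h/2}X^d).
\]
Next tile $\R^k$ by the cubes $qz+[0,q)^k$, $z\in\Z^k$. On $\mathcal B_j$, the function
$e(\eta\cdot\gamma(t))/(t_1\cdots t_k)$ is $O(2^{-|j|})$ and its gradient is
$O(Q2^{-h-|j|})$. On each cube inside $\mathcal B_j$ we replace this function by its value
at $qz$, both in the sum and in the integral. The other cubes that meet $\mathcal B_j$
have total volume $O(q2^{|j|-h})$. This yields
\[
H_j(\xi)=G\,\cH_j(\eta)+O(qQ2^{-h}).
\]
As $q$ and $Q$ are $2^{o(h)}$, we conclude that
$|H_j(\xi)-K_j(\xi)|\lesssim2^{-h/(5d)}\lesssim\lambda^{-2}$.
\end{proof}

\subsection{Proof of Main Theorem \ref{mt2}}
For $p=2$, \eqref{goal} is \eqref{eps} with $\epsilon=1$, so by duality we may assume $p>2$.
Take $r=2p$, define $\vartheta\in(0,1)$ by $1/p=(1-\vartheta)/2+\vartheta/r$, and take
$\epsilon=(1-\vartheta)/2$. The multiplier
\[
V_{2\lambda}-V_\lambda=U_\lambda-U_{2\lambda}
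\]
has $M_2$ norm $O(\lambda^{-1})$ and $M_r$ norm $O(\lambda^\epsilon)$. By the Riesz--Thorin
theorem, its $M_p$ norm is $O(\lambda^{-\epsilon})$. For a fixed large $\lambda_0$, the
multiplier $V_{\lambda_0}=H^\Lambda_{\vec N}-U_{\lambda_0}$ is bounded in $M_2$ and in $M_r$,
hence in $M_p$. Since $U_\lambda\to0$ uniformly,
\[
H^\Lambda_{\vec N}=V_{\lambda_0}+\sum_{n\ge0}\big(V_{2^{n+1}\lambda_0}-V_{2^n\lambda_0}\big),
\]
and \eqref{goal} follows. \qed

\section{Proof of the Continuous Estimate}\label{s:cont}

We prove Lemma~\ref{cont} by the method of Duoandikoetxea and Rubio de Francia \cite{DR}.
Besides the Littlewood--Paley inequality for dyadic rectangles \cite[Chapter IV]{S}, we
use two facts.
\begin{itemize}
\item[(1)] (Van der Corput estimate \cite[Proposition 2.1]{SW}.) Let $W$ be a convex subset
of a fixed ball centered at the origin, and let $\psi$ be $C^1$ on that ball. Then
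\[
\Big|\int_We\Big(\sum_{1\le|\m|\le d}c_\m y^\m\Big)\psi(y)\,dy\Big|
\lesssim\big(\max_\m|c_\m|\big)^{-1/d}\|\psi\|_{C^1}.
\]
\item[(2)] (Ricci and Stein \cite{RS}.) For a polynomial map $\Gamma:\R^k\to\R^D$ and $s>1$,
the maximal operator
\[
f\mapsto\sup_{X_1,\dots,X_k>0}\frac1{X_1\cdots X_k}
\int_0^{X_1}\!\!\cdots\int_0^{X_k}|f(x-\Gamma(t))|\,dt
\]
is bounded on $L^s(\R^D)$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{cont}]
Part (a) follows from (1) and the trivial bound, after substituting
$t_\nu=2^{j_\nu}y_\nu$ in each orthant.

As in \eqref{expand}, $\cH_j=\sum_{\Omega\text{ odd}}\cH_j^\Omega$, where
\[
\cH_j^\Omega(\eta):=\int_{\mathcal B_j}\frac{E_\Omega(\eta,t)}{t_1\cdots t_k}\,dt
=2^{-D}\sum_{\sigma\in\{\pm1\}^\Lambda}\Big(\prod_{\m\in\Omega}\sigma_\m\Big)
\cH_j\big((\sigma_\m\eta_\m)_{\m\in\Lambda}\big).
\]
Fix an odd $\Omega$. By \eqref{parity}, it contains vectors
$\m^\nu\equiv\mathbf e_\nu\pmod2$ for $\nu\in[k]$. The map
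$\mathsf Mj:=(j\cdot\m^\nu)_{\nu\in[k]}$ is injective. Put
$x_\nu=2^{j\cdot\m^\nu}|\eta_{\m^\nu}|$. The factor $\sin(2\pi\eta_{\m^\nu}t^{\m^\nu})$ in
$E_\Omega$ gives $|\cH_j^\Omega(\eta)|\lesssim x_\nu$, and (a) gives
$|\cH_j^\Omega(\eta)|\lesssim x_\nu^{-1/d}$. Taking a geometric mean,
\begin{equation}\label{decay}
|\cH_j^\Omega(\eta)|\lesssim\prod_{\nu=1}^k\min(x_\nu,x_\nu^{-1})^{1/(dk)}.
\end{equation}
Since $\mathsf M$ is injective, this implies (b).

For (c), let $\mu_j$ be the measure with multiplier $\cH_j^\Omega$, and let
$\widetilde\mu_j$ be its reflection through the origin. These measures have mass $O(1)$, so
$|\mu_j*g|^2\lesssim|\mu_j|*|g|^2$. By (2), applied to $\gamma$ with all choices of signs
of its components, $w\mapsto\sup_j|\widetilde\mu_j|*|w|$ is bounded on $L^{(s/2)'}$ for
$2<s<\infty$. Testing against $w\in L^{(s/2)'}$ gives
\begin{equation}\label{vector}
\Big\|\Big(\sum_j|\mu_j*g_j|^2\Big)^{1/2}\Big\|_s\lesssim
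\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_s\qquad(2<s<\infty).
\end{equation}
For $n\in\Z^k$, let $\Delta_n$ be the Fourier projection onto the set where
$1\le2^{n_\nu}|\eta_{\m^\nu}|<2$ for all $\nu$. Then
\[
\sum_{j\in J}\mu_j*f=\sum_{l\in\Z^k}S_lf,\qquad
S_lf:=\sum_{j\in J}\mu_j*\Delta_{\mathsf Mj+l}f.
\]
For fixed $l$, the indices $\mathsf Mj+l$ are distinct. So \eqref{decay} gives
$\|S_l\|_{2\to2}\lesssim2^{-(|l_1|+\dots+|l_k|)/(dk)}$, while \eqref{vector} and the
Littlewood--Paley inequality give $\|S_l\|_{s\to s}\lesssim1$ for $2<s<\infty$.
Interpolating and summing in $l$ proves (c) for $s\ge2$. The case $s<2$ follows by duality.
\end{proof}

\end{document}
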